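\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the intrinsic volume deviation bounds\\ for the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besau, Hoehner and Kur estimated how well the Euclidean ball can be approximated, in each intrinsic volume deviation, by polytopes with $N$ vertices or $N$ facets. We derive all four parts of their theorem from Kubota's formula and two elementary lemmas. One lemma is an application of the Cauchy--Schwarz inequality, and the other of Carath\'eodory's theorem. The proof also gives more. In particular, the bound for arbitrarily positioned polytopes with $N$ facets, which they proved for the top few intrinsic volumes, holds for all of them and gains a factor $j/n$.
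\end{abstract}

\section{Introduction}

A basic problem of convex geometry is to determine how close a polytope with $N$ vertices or $N$ facets can come to the Euclidean unit ball $D_n\subset\R^n$. When the error is measured by volume, the answer for large $N$ has order $N^{-\frac{2}{n-1}}$ \cite{Gruber}, and the interest lies in the dependence on the dimension. For inscribed polytopes with $N$ vertices, the relative error has order $nN^{-\frac{2}{n-1}}$ \cite{GRS,MS}. Ludwig, Sch\"utt and Werner \cite{LSW} found that the factor $n$ can be removed if the polytope may cross the sphere, and Kur \cite{Kur} proved the same for polytopes with $N$ facets.

Besau, Hoehner and Kur \cite{BHK} carried these estimates over to the intrinsic volumes $V_1,\dotsc,V_n$. They measure the error by the \emph{$j$th intrinsic volume deviation}
\[
 \Delta_j(K,L):=V_j(K)+V_j(L)-2V_j(K\cap L).
\]
Their proof uses the Alexandrov--Fenchel inequalities to transfer known results about volume, surface area and mean width to the other indices. Most of the difficulty lies in those results.

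In this note we prove their theorem directly. Project a polytope $P\subset D_n$ to a random $k$-dimensional subspace, and consider how far its boundary lies below the unit sphere in a random direction. To first order, the mean of this depth determines both $V_k(P)$ and $V_{n+1-k}(P^\circ)$. We show two things.
\begin{itemize}
\item For every $P$ with $N$ vertices, the mean depth is at least the height of a spherical cap of measure $k/(11N)$.
\item For a random $P$, it is asymptotically at most the height of a cap of measure $k/N$. This stays true for the depth of the hyperplane of the facet that is hit.
\end{itemize}
The height of a small cap is proportional to the $\frac{2}{n-1}$th power of its measure, so the two heights differ by a factor $1+O(\frac1n)$. This is why a dilation of $P$ or of $P^\circ$ saves a factor of the dimension.

\subsection*{Organization of the paper}
Section \ref{sec:results} contains the theorem and its relation to earlier work. Section \ref{sec:prelim} expresses intrinsic volumes through depths, and Section \ref{sec:depth} proves the two depth estimates. The theorem is deduced in Section \ref{sec:proof}.

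\section{Statement of principal results}\label{sec:results}

Let $\cP_N$ and $\cP_{(N)}$ consist of the polytopes in $\R^n$ with at most $N$ vertices and at most $N$ facets, respectively. A superscript $i$ selects those contained in $D_n$, and a superscript $o$ those containing $D_n$. For such a class $\cC_N$, put $\Delta_j(D_n,\cC_N):=\inf_{P\in\cC_N}\Delta_j(D_n,P)$.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,\dotsc,c_5>0$ such that, for $n\ge2$, $j\in\{1,\dotsc,n\}$ and all $N$ large enough in terms of $n$:
\begin{enumerate}
\item[i)] if $\cC_N=\cP_N^i$ or $\cC_N=\cP_{(N)}^o$, then
\[
 c_1\,jV_j(D_n)\le N^{\frac{2}{n-1}}\Delta_j(D_n,\cC_N)\le c_2\,jV_j(D_n);
\]
\item[ii)] for inscribed polytopes with at most $N$ facets,
\[
 N^{\frac{2}{n-1}}\Delta_j(D_n,\cP_{(N)}^i)\le c_3\,jV_j(D_n);
\]
\item[iii)] for arbitrarily positioned polytopes with at most $N$ vertices,
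\[
 N^{\frac{2}{n-1}}\Delta_j(D_n,\cP_N)\le c_4\,\frac jn\ln\Big(\frac{en}{j}\Big)V_j(D_n);
\]
\item[iv)] for arbitrarily positioned polytopes with at most $N$ facets,
\[
 N^{\frac{2}{n-1}}\Delta_j(D_n,\cP_{(N)})\le c_5\,\frac jn\,V_j(D_n).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Thm.\ 1]{BHK}. Parts i) and ii) are the same as there. Part iii) appears there with the factor $\min\{1,\frac{j\ln n}{n}\}$, and $\frac jn\ln\frac{en}{j}\le\min\{1,\frac{3j\ln n}{n}\}$. Part iv) appears there without the factor $j/n$, and only for $j\ge n-c_0$ with an absolute constant $c_0$.

\begin{remark}\label{rem:constants}
Let $n\ge3$ and $\omega:=n|D_n|/|D_{n-1}|$, where $|D_m|$ is the volume of the $m$-dimensional unit ball. Put $k=j$ for $\cC_N=\cP_N^i$ and $k=n+1-j$ for $\cC_N=\cP_{(N)}^o$. The proof of i) shows that, as $N\to\infty$,
\[
 \frac12\Big(\frac{k\omega}{11}\Big)^{\frac{2}{n-1}}-o(1)
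 \le\frac{N^{\frac{2}{n-1}}\Delta_j(D_n,\cC_N)}{jV_j(D_n)}
 \le\frac12(k\omega)^{\frac{2}{n-1}}+o(1).
\]
Both constants are $\frac12+O(\frac{\ln n}{n})$, as in the remark following \cite[Thm.\ 1]{BHK}. Moreover, their ratio is $1+O(\frac1n)$.
\end{remark}

\subsection{Comparison with known results}

\begin{enumerate}
\item In \cite{BHK}, part i) rests on the limit theorems of Gruber \cite{Gruber} and Glasauer and Gruber \cite{GG}, and on the estimates of their constants in \cite{MS,HK}. Part ii) rests on \cite{BI}. Part iii) uses the proof in \cite{LSW}, Affentranger's formula \cite{Aff} and Reitzner's variance bound \cite{Reitzner}. Part iv) is a recursion that starts from \cite{Kur}. We use none of these results, nor the Alexandrov--Fenchel inequalities or any formula of Blaschke--Petkantschin type.

\item For $j=n$, parts iii) and iv) reprove the upper bounds of \cite{LSW} and \cite{Kur} for large $N$. Unlike Kur, we give no explicit threshold for $N$. The idea of dilating a random polytope comes from these two papers.

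\item Besau and Hoehner \cite{BH} obtained the factor $j/n$ for $\cP_N$ under a smaller distance $\delta_j\le\Delta_j$. They too work with the projections of a random polytope, which they analyze by the Blaschke--Petkantschin formula. For $j=n$, Gorodzha, Hoehner and Kur \cite{GHK} have shown that the optimal factor in iii) has order $n^{-1/2}$. We do not recover that refinement.

\item Hoehner, Sch\"utt and Werner \cite{HSW} gave an elementary lower bound for inscribed polytopes. They write a boundary point as a convex combination of vertices and take a union bound over caps. Lemma \ref{lem:lower} begins in the same way, but keeps the coefficients and so gains a factor $k$ in the cap measure. A similar gain from simplices occurs in the covering bound of Coxeter, Few and Rogers \cite{CFR}, and the distribution of barycentric coordinates also plays a role in \cite{GHK}.

\item The counting step in Lemma \ref{lem:upper} is the sampling argument from randomized linear programming \cite{Clarkson,GW}, a relative of Efron's identity \cite{Efron}. The net in Lemma \ref{lem:net} is standard.
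\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We fix $n\ge2$ and set
\[
 p:=\frac{n-1}{2},\qquad v_j(K):=\frac{V_j(K)}{V_j(D_n)},\qquad x_+:=\max\{x,0\}.
\]
Throughout, $N$ is large in terms of $n$. The symbol $o(1)$ denotes a quantity bounded in absolute value by a function of $n$ and $N$ alone that tends to $0$ as $N\to\infty$. We write $K|E$ for the orthogonal projection of $K$ to a subspace $E$, $K^\circ$ for the polar body, and $\rho_K(u):=\max\{t\ge0:tu\in K\}$ for the radial function.

Let $e_1,\dotsc,e_n$ be a Haar distributed orthonormal basis of $\R^n$, and put
\[
 u:=e_1,\qquad E_k:=\lin\{e_1,\dotsc,e_k\}.
\]
Then $u$ is uniform on $\Sp$. Given $E_k$, it is uniform on the unit sphere of $E_k$. Kubota's formula \cite[Sec.\ 5.3]{Schneider} states that $v_j(K)=\E\vol_j(K|E_j)/|D_j|$ for every convex body $K$. If the origin is an interior point of $K$, then in polar coordinates this reads
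\begin{equation}\label{eq:kubota}
 v_j(K)=\E\,\rho_{K|E_j}(u)^j .
\end{equation}
In particular, $v_j$ is monotone and $j$-homogeneous.

\subsection{Caps and nets}

Let $\mu(t)$ be the normalized measure of the cap $\{x\in\Sp:x\cdot z>1-t\}$ of height $t$, where $z\in\Sp$. For $t<1$, this cap projects onto an $(n-1)$-dimensional ball of radius $\sqrt{2t-t^2}$, with Jacobian between $1-t$ and $1$. Hence $\mu(t)\sim(2t)^p/\omega$ as $t\to0$, where
\[
 \omega=\frac{n|D_n|}{|D_{n-1}|}=(n-1)\int_0^\pi\sin^{n-2}\theta\,d\theta\in[2,\pi n].
\]
For $m\in[\frac1{11},n]$, define
\[
 s(m):=\frac12\Big(\frac{m\omega}{N}\Big)^{1/p}.
\]
Asymptotically, this is the height of a cap of measure $m/N$. More precisely,
\begin{equation}\label{eq:cap}
 N\mu(t)=(1+o(1))\,m\Big(\frac{t}{s(m)}\Big)^p\qquad\text{whenever }0\le t=o(1).
\end{equation}
Since $\frac2{11}\le m\omega\le\pi n^2$, there are absolute constants $c,C>0$ with
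\begin{equation}\label{eq:size}
 c\le N^{\frac{2}{n-1}}s(m)\le C .
\end{equation}

\begin{lemma}\label{lem:net}
There is a polytope $T_N\in\cP_N^i$ that contains $(1-4s(2))D_n$.
\end{lemma}

\begin{proof}
Put $\delta:=\sqrt{8s(2)}$, and let $T_N$ be the convex hull of a maximal subset of $\Sp$ with mutual distances at least $\delta$. The points of $\Sp$ at distance less than $\delta/2$ from a chosen point form a cap of height $s(2)$. These caps are disjoint and have measure $(2+o(1))/N$, so there are at most $N$ chosen points. By maximality, every $z\in\Sp$ is within distance $\delta$ of a chosen point $x$. Then $x\cdot z\ge1-\delta^2/2=1-4s(2)$, which gives the inclusion.
\end{proof}

\subsection{Intrinsic volumes and depths}

Set $B:=T_{\lfloor\sqrt N\rfloor}$. Call a polytope $P$ \emph{admissible} if $B\subset P\subset D_n$ and $P$ has at most $N+\sqrt N$ vertices. The only purpose of $B$ is to ensure that $P\supset(1-o(1))D_n$.

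Let $P$ be admissible and $1\le k\le n$. The ray in direction $u$ leaves $P|E_k$ at a point $\rho u$, which almost surely lies in the relative interior of a facet $G$ of $P|E_k$. Let $\nu\in E_k$ be the outer unit normal of $G$, and let $h:=\rho u\cdot\nu=\max_{x\in P}x\cdot\nu$. We define the \emph{point depth} and the \emph{facet depth} of $P$ by
\[
 \alpha_k:=1-\rho,\qquad \beta_k:=1-h .
\]
These random variables satisfy $0\le\alpha_k\le\beta_k=o(1)$.

\begin{lemma}\label{lem:depths}
Let $P$ be admissible, $1\le j\le n$ and $k=n+1-j$. Let $r=1-s$ with $0<s=o(1)$. Then
\begin{align}
 1-v_j(P)&=(1+o(1))\,j\,\E\alpha_j,\label{eq:in}\\
 v_j(P^\circ)-1&=(1+o(1))\,j\,\E\alpha_k,\label{eq:out}\\
 v_j(rD_n)-v_j(P\cap rD_n)&\le j\,\E(\beta_n-s)_+,\label{eq:cutin}\\
 v_j(P^\circ)-v_j(P^\circ\cap r^{-1}D_n)&\le(1+o(1))\,j\,\E(\beta_k-s)_+.\label{eq:cutout}
\end{align}
\end{lemma}

\begin{proof}
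By \eqref{eq:kubota} we have $v_j(P)=\E(1-\alpha_j)^j$, which gives \eqref{eq:in}. The point $\min\{r,1-\beta_n\}u$ lies in $P\cap rD_n$ and in $E_j$. So $v_j(P\cap rD_n)\ge\E\min\{r,1-\beta_n\}^j$, which gives \eqref{eq:cutin}.

For the polar body, let $F:=\lin\{e_1,e_{j+1},\dotsc,e_n\}$. The pair $(F,u)$ has the same distribution as $(E_k,u)$, so we may compute $\rho,\nu,h$, and thus $\alpha_k,\beta_k$, from $P|F$. A point $z\in\R^n$ has $z|E_j\in\R u$ exactly when $z\in F$, and then $z|E_j=(z\cdot u)u$. Therefore
\[
 \rho_{P^\circ|E_j}(u)=\max\{z\cdot u:z\in P^\circ\cap F\}.
\]
This maximum equals $1/\rho$ and is attained at $y:=\nu/h$. Indeed, $y\in P^\circ\cap F$ and $y\cdot u=1/\rho$. Conversely, choose $x\in P$ with $x|F=\rho u$. Then $\rho\,z\cdot u=z\cdot x\le1$ for all $z\in P^\circ\cap F$. Now \eqref{eq:kubota} yields $v_j(P^\circ)=\E(1-\alpha_k)^{-j}$, and \eqref{eq:out} follows.

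Finally, put $\theta:=\min\{1,h/r\}$. Since $\|y\|=1/h$, the point $\theta y$ lies in $P^\circ\cap r^{-1}D_n$. Its projection to $E_j$ is $(\theta/\rho)u$. By \eqref{eq:kubota}, the left side of \eqref{eq:cutout} is at most $\E[\rho^{-j}(1-\theta^j)]$. It remains to note that $1-\theta^j\le j(1-\theta)=j(\beta_k-s)_+/r$, and that $\rho$ and $r$ are $1+o(1)$.
\end{proof}

\section{Two estimates for the depths}\label{sec:depth}

\subsection{A lower bound for every polytope}

\begin{lemma}\label{lem:lower}
For every admissible polytope $P$ and $1\le k\le n$, we have $\E\alpha_k\ge s(k/11)$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dotsc$ be the vertices of $P$. First fix $E_k$, and write $\E_u$ for the expectation over $u$ given $E_k$. Triangulate each facet of $P|E_k$ without adding vertices. Every vertex of $P|E_k$ is the projection of some $x_i$. So the barycentric coordinates of $\rho u$ in its simplex give a representation
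\[
 \rho u=\sum_i\lambda_i\,(x_i|E_k),\qquad \lambda_i\ge0,\quad\sum_i\lambda_i=1,
\]
where $\lambda_i=0$ except for the $k$ indices that belong to the simplex.

A barycentric coordinate of a uniform point in a $(k-1)$-simplex exceeds $t\in[0,1)$ with probability $(1-t)^{k-1}$. Its second moment is therefore $\frac{2}{k(k+1)}$. On a facet at distance $h$ from the origin, the map $y\mapsto y/\|y\|$ has Jacobian $h/\|y\|^k=1+o(1)$. Thus, given the simplex containing it, $\rho u$ has density $1+o(1)$ with respect to the uniform distribution on that simplex. Hence
\[
 \E_u\sum_i\lambda_i^2=\frac{2+o(1)}{k+1}.
\]

Put $s:=s(k/4)$ and $f_i:=(x_i\cdot u-1+s)_+$. Since $u\in E_k$, we have $\rho=\sum_i\lambda_i\,x_i\cdot u$. So $s-\alpha_k\le\sum_i\lambda_if_i$, and the Cauchy--Schwarz inequality gives
\[
 s-\E_u\alpha_k\le\Big(\frac{2+o(1)}{k+1}\;\E_u\sum_if_i^2\Big)^{1/2}.
\]
Now average over $E_k$. As the square root is concave, the same inequality holds with $\E$ in place of $\E_u$.

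The direction $u$ is uniform on $\Sp$ and $\|x_i\|\le1$. So for $t<1$, the event $x_i\cdot u>1-t$ has probability at most $\mu(t)$. By \eqref{eq:cap} with $m=k/4$,
\[
 \E\sum_if_i^2\le(N+\sqrt N)\int_0^s2(s-t)\mu(t)\,dt=(1+o(1))\,\frac{ks^2}{2(p+1)(p+2)} .
\]
Since $k<k+1$ and $p+1<p+2$, it follows for large $N$ that $s-\E\alpha_k\le s/(p+1)$. Therefore
\[
 \E\alpha_k\ge\frac{s}{1+1/p}\ge e^{-1/p}s(k/4)\ge s(k/11),
\]
because $4e<11$.
\end{proof}

\subsection{An upper bound for a random polytope}

\begin{lemma}\label{lem:upper}
Let $n\ge3$, $1\le k\le n$ and $s:=s(k)$. There is an admissible polytope $P$ with at most $N$ vertices such that
\[
 \E\beta_k\le(1+o(1))\,s\qquad\text{and}\qquad\E(\beta_k-s)_+\le(1+o(1))\,\frac sp .
\]
\end{lemma}

\begin{proof}
Put $M:=N-\lfloor\sqrt N\rfloor$. Let $X_1,\dotsc,X_{M+1}$ be uniform points of $\Sp$, independent of each other and of the basis. Consider
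\[
 P:=\conv(B\cup\{X_1,\dotsc,X_M\}),\qquad P^+:=\conv(P\cup\{X_{M+1}\}).
\]
Then $P$ is admissible and has at most $N$ vertices.

Call $X_i$ \emph{essential} if omitting it from the definition of $P^+$ strictly decreases $\rho_{P^+|E_k}(u)$. The ray in direction $u$ leaves $P^+|E_k$ through a facet, which has dimension $k-1$. By Carath\'eodory's theorem, the exit point is a convex combination of the projections of at most $k$ vertices of $P^+$. So at most $k$ of the $X_i$ are essential. By symmetry, $X_{M+1}$ is essential with probability at most $k/(M+1)$.

Now let $G,\nu,h$ belong to $P$, and suppose that $X_{M+1}\cdot\nu>h$. Then $P^+|E_k$ contains the pyramid with base $G$ and apex $X_{M+1}|E_k$. The ray crosses the relative interior of $G$ into this pyramid, so $X_{M+1}$ is essential. Given $P$ and the basis, the event $X_{M+1}\cdot\nu>h$ has probability $\mu(\beta_k)$. Thus
\[
 \E\mu(\beta_k)\le\frac{k}{M+1}.
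\]
Fix a realization of $P$ for which this holds with the expectation taken over the basis alone. By \eqref{eq:cap} with $m=k$,
\[
 \E(\beta_k/s)^p\le1+o(1).
\]
As $p\ge1$, the first assertion follows from Jensen's inequality. The second follows from Bernoulli's inequality in the form $p(x-1)_+\le x^p$ for $x\ge0$.
\end{proof}

\section{Intrinsic volume approximation of the ball}\label{sec:proof}

We now prove Theorem \ref{thm:main}. For $n=2$, the upper bounds in i), iii) and iv) only ask for an error $O(N^{-2})$. The polygons $T_N$ and $T_N^\circ$ from Lemma \ref{lem:net} achieve this. For these three upper bounds we may therefore assume that $n\ge3$. Throughout, $k:=n+1-j$.

\subsection{Proof of Theorem \ref{thm:main} i): Inscribed and circumscribed polytopes}

If $Q\in\cP_N^i$, then $P:=\conv(Q\cup B)$ is admissible and contains $Q$. By \eqref{eq:in} and Lemma \ref{lem:lower},
\[
 1-v_j(Q)\ge1-v_j(P)\ge(1-o(1))\,j\,s(j/11).
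\]
If $Q\in\cP_{(N)}^o$, then $P:=\conv(Q^\circ\cup B)$ is admissible and $P^\circ\subset Q$. By \eqref{eq:out} and Lemma \ref{lem:lower},
\[
 v_j(Q)-1\ge v_j(P^\circ)-1\ge(1-o(1))\,j\,s(k/11).
\]
For the upper bounds, Lemma \ref{lem:upper} provides admissible polytopes $P_1,P_2\in\cP_N^i$ for the indices $j$ and $k$, respectively. Then $P_2^\circ\in\cP_{(N)}^o$. Since the point depth is at most the facet depth, \eqref{eq:in} and \eqref{eq:out} give
\[
 1-v_j(P_1)\le(1+o(1))\,j\,s(j),\qquad v_j(P_2^\circ)-1\le(1+o(1))\,j\,s(k).
\]
This proves Remark \ref{rem:constants} and, by \eqref{eq:size}, part i). \qed

\subsection{Proof of Theorem \ref{thm:main} ii): Inscribed polytopes with $N$ facets}

Put $r:=1-4s(2)$. By Lemma \ref{lem:net}, the polytope $rT_N^\circ$ has at most $N$ facets and lies between $rD_n$ and $D_n$. Hence $1-v_j(rT_N^\circ)\le1-r^j\le4j\,s(2)$, and \eqref{eq:size} completes the proof. \qed

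\subsection{Proof of Theorem \ref{thm:main} iii): Arbitrary position, $N$ vertices}

Take $P$ from Lemma \ref{lem:upper} with index $n$, and put $s:=s(n)$ and $r:=1-s$. By the definition of $\Delta_j$,
\[
 \frac{\Delta_j(rD_n,P)}{V_j(D_n)}=\big[v_j(P)-r^j\big]+2\big[v_j(rD_n)-v_j(P\cap rD_n)\big].
\]
For the first bracket we use $r^j\ge1-js$, \eqref{eq:in} and Lemma \ref{lem:lower}. For the second we use \eqref{eq:cutin} and Lemma \ref{lem:upper}. Since $1-x^{-1/p}\le(\ln x)/p$ for $x>0$, we obtain
\[
 \frac{\Delta_j(rD_n,P)}{V_j(D_n)}
 \le js\Big(1-\Big(\frac{j}{11n}\Big)^{1/p}+\frac2p+o(1)\Big)
 \le\frac{js}{p}\Big(\ln\frac{11n}{j}+2+o(1)\Big).
\]
Now $r^{-1}P\in\cP_N$ and $\Delta_j(D_n,r^{-1}P)=(1+o(1))\Delta_j(rD_n,P)$. Part iii) follows from $1/p\le3/n$ and \eqref{eq:size}. \qed

\subsection{Proof of Theorem \ref{thm:main} iv): Arbitrary position, $N$ facets}

Take $P$ from Lemma \ref{lem:upper} with index $k$, and put $s:=s(k)$ and $r:=1-s$. This time we write
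\[
 \frac{\Delta_j(r^{-1}D_n,P^\circ)}{V_j(D_n)}=\big[r^{-j}-v_j(P^\circ)\big]+2\big[v_j(P^\circ)-v_j(P^\circ\cap r^{-1}D_n)\big].
\]
For the first bracket we use $r^{-j}=1+(1+o(1))js$, \eqref{eq:out} and Lemma \ref{lem:lower}. For the second we use \eqref{eq:cutout} and Lemma \ref{lem:upper}. Both lemmas are now applied with the same index $k$, so
\[
 \frac{\Delta_j(r^{-1}D_n,P^\circ)}{V_j(D_n)}
 \le js\Big(1-11^{-1/p}+\frac2p+o(1)\Big)
 \le\frac{js}{p}\big(\ln11+2+o(1)\big).
\]
Finally, $rP^\circ\in\cP_{(N)}$ and $\Delta_j(D_n,rP^\circ)\le\Delta_j(r^{-1}D_n,P^\circ)$. Part iv) follows from $1/p\le3/n$ and \eqref{eq:size}. \qed

\end{document}
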